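# Tight Bounds for Permuting Externally Controlled Particles in Simple Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the full tilt model, a global signal pushes all particles in a grid environment as far as possible in one direction. We study the time and space needed to permute a $(w\times h)$-matrix of $k$ particles with $c$ colors in a simple (hole-free) environment. We design a constructible environment that admits all permutations with $O(k\log c)$ moves, $O(k)$ space, and $O(w+h)$ obstacles. All three bounds are optimal. For a fixed permutation in $O(\log c)$ moves, we reduce the space to the optimal $O(k\log k)$ for labeled particles and to $O(k^{1+\varepsilon})$ in general. We then prove that fixed permutations require $\Omega(\log c)$ moves in simple environments of any size. This bound persists with up to $(1-\varepsilon)k\log c/\log k$ holes, whereas $(2+o(1))k\log c/\log k$ holes allow 20 moves. These results answer both questions on permutations posed by Fekete, Friemel, Reinhardt, and Scheffer (2026).

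## 1 Introduction

Microscopic robots have little room for controllers of their own. They can instead be driven by a field that acts on the entire swarm, so that different particles behave differently only because of their surroundings. The *full tilt model* captures this setting on the square grid: each signal selects a direction, and every particle slides until it is stopped.

A basic design task in this model is to build an environment that permutes a rectangular matrix of particles. Becker et al. [5] showed that any fixed permutation takes only four moves if isolated obstacles may be placed freely. Such environments cannot be manufactured by tilt assembly, which produces connected shapes. Fekete, Friemel, Reinhardt, and Scheffer [8] therefore considered environments without holes. They realized fixed permutations in $O(\log c)$ moves. For arbitrary permutations, they gave one environment that is fast and another that is small.

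They asked whether $O(\log c)$ moves are optimal, and whether space can be saved by working on the matrix without flattening it into a row. We show that the answer to both questions is yes.

**Table 1.** Permutations of $(w\times h)$-matrices with $k=wh$ particles. Here $\varepsilon>0$ is fixed, and $\Theta$ indicates a matching worst-case lower bound. Our results are in bold.

| Task | Env. | Colors | Moves | Bounding box | Obstacles | Reference |
|---|---|---|---|---|---|---|
| Fixed | Holes | $k$ | $4$ | $O(k^2)$ | $O(k)$ | [5] |
| | Holes | $k$ | $11$ | $O(k(w+h))$ | $O(k)$ | [12] |
| | Simple | $k$ | $O(\log k)$ | $O(k\log k+k\min\{w,h\})$ | $O(k\log k)$ | [8] |
| | Simple | $k$ | $\Theta(\log k)$ | $\Theta(k\log k)$ | $\Theta(k\log k)$ | **Thm. 3, Obs. 4, Cor. 10** |
| | Simple | $c$ | $O(\log c)$ | $O(k^2\log c)$ | $O(k\log c)$ | [8] |
| | Simple | $c$ | $\Theta(\log c)$ | $O(k^{1+\varepsilon})$ | $O(k^{1+\varepsilon})$ | **Thm. 5, Cor. 10** |
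| Arbitrary | Holes | $k$ | $O(k\log k)$ | $O(k^3)$ | $O(k^2)$ | [5] |
| | Holes | $k$ | $O(k^2)$ | $O(k)$ | $O(w+h)$ | [12] |
| | Simple | $c$ | $O(k\log c)$ | $O(k\min\{w,h\})$ | $O(k)$ | [8] |
| | Simple | $c$ | $O(k^2)$ | $O(k)$ | $O(w+h)$ | [8] |
| | Simple | $c$ | $\Theta(k\log c)$ | $\Theta(k)$ | $\Theta(w+h)$ | **Thm. 7** |

### Our contributions

On the design side, we give one environment for arbitrary permutations that is optimal in moves, space, and obstacles at once, even among environments with holes (Theorem 7). Our environment for a fixed labeled permutation is optimal in all three measures among simple environments with short sequences (Theorem 3). Both are constructible (Theorem 8). With few colors, $O(\log c)$ moves are possible in space $O(k^{1+\varepsilon})$, and the $\varepsilon$ cannot be removed (Theorem 5 and Proposition 6).

Our main lower bound shows that a fixed permutation takes $\Theta(\log c)$ moves in simple environments. It also determines how many holes are needed to do better. Let
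$$H^*=k\log c/\log k .$$
With at most $(1-\varepsilon)H^*$ holes, $\Omega(\varepsilon\log c)$ moves are necessary (Corollary 10). With $(2+o(1))H^*$ holes, 20 moves suffice (Theorem 11). The factor 2 improves to 1 if $c=k^{o(1)}$ or $c=k^{1-o(1)}$.

The full proofs of Theorems 5, 8, and 11 appear in Appendix A.

### Related work

Matrix permutations were studied by Becker et al. [5], and Zhang, Chen, Qi, and Balkcom [12] reduced their space requirements. Reconfiguration in a given environment is PSPACE-complete [4], even without holes [8]. Other work treats assembly [6], gathering [7], and computation under a repeating signal [3].

We reuse several ideas. Radix sorting with nooks and interleaving with staircases come from [8]. Sending particles to private stopping obstacles comes from [5]. Routing by rows and columns [1], in-place sorting with a buffer [9], and grouping symbols into blocks of logarithmic length [2] are classical. Our lower bound is an encoding argument in the spirit of [10], based on Tutte's enumeration of planar maps [11].

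## 2 Preliminaries

We follow the model of [8]. We write $[n]=\{0,\dots,n-1\}$. Intervals consist of integers, and logarithms are binary.

An *environment* is a finite connected subgraph of the grid, induced by a set $V\subset\mathbb Z^2$. Its *holes* are the finite components of $\mathbb Z^2\setminus V$, and it is *simple* if it has none. A *segment* is a maximal horizontal or vertical path in it. Each *move* $\mathsf U,\mathsf D,\mathsf L,\mathsf R$ packs the particles of every parallel segment against the corresponding end, preserving their order. Of two consecutive parallel moves only the second matters, so we may assume that horizontal and vertical moves alternate.

A *$(w\times h)$-matrix* is a full rectangle of $k=wh$ particles with $c\ge2$ colors. It is *labeled* if $c=k$, and *balanced* if the color multiplicities differ by at most one. Two matrices on the same rectangle are *compatible* if their multiplicities agree. A move sequence that returns all particles to the rectangle *realizes* the resulting permutation of $[w]\times[h]$.

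The *obstacles* of an environment are the nodes outside $V$ at $\ell_\infty$-distance one from $V$. The environment is *constructible* if its obstacles can be grown from a seed by dropping single particles along grid lines, each sticking as soon as it is adjacent to the current shape. Every component of $\mathbb Z^2\setminus V$ contains an obstacle, so constructible environments are simple.

For $S\subseteq[w]$, the *$S$-split* of a row moves the entries at positions in $S$ to the front, preserving the order within $S$ and within its complement. By radix sort, every permutation of a row is a product of $\lceil\log w\rceil$ splits. A permutation of a matrix is *row-wise* if every particle stays in its row, and *column-wise* if every particle stays in its column. The following fact is standard; see [1].

**Lemma 1.** *Every permutation of $[w]\times[h]$ has the form $\rho_2\gamma\rho_1$ with $\rho_1,\rho_2$ row-wise and $\gamma$ column-wise.*

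*Proof.* Join the initial row of each particle to its final row. This gives a $w$-regular bipartite multigraph, which splits into $w$ perfect matchings by Kőnig's theorem. Let $\rho_1$ send the particles of matching $i$ to column $i$. Then $\gamma$ can send them to their final rows, and $\rho_2$ to their final positions. ∎

## 3 Compact environments for matrix permutations

### 3.1 Space-efficient fixed permutations

**Moving a matrix through a corridor.** The *tile* $(i,j)$ is the rectangle $[iw,(i+1)w)\times[jh,(j+1)h)$. In a union of tiles, a matrix occupying one tile moves like a single particle. A *module* consists of the tiles $(1,0)$ and $(5,3)$ and all tiles on the rectilinear path
$$(0,-3),\ (0,1),\ (1,1),\ (1,2),\ (6,2),\ (6,3),\ (14,3),\ (14,-3),\ (25,-3).$$
A *corridor* is a union of modules, each shifted 25 tiles to the right of its predecessor; see Figure 1.

```
 3       oooooooooo
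 2   oooooQ       o
 1  Po            o                  oo
 0  oo            o                 oooooooo
-1  o             o                 ooooooooooo -> P
-2  o             o
-3  o             oooooooooooo
              (a)                       (b)
```

**Figure 1.** (a) A module, with one symbol per tile. (b) A lane for $w=4$ and $S=\{1,2\}$, with one symbol per node.

The sequence $(\mathsf{UR})^3\mathsf{DR}$ takes a matrix along the path. The sequence $\mathsf{LU}(\mathsf{LD})^3$ takes it back, stopping at
$$(14,-3),\ (14,3),\ (5,3),\ (5,2),\ (1,2),\ (1,0),\ (0,0),\ (0,-3).$$
Neither trip presses the matrix against the left side of $P=(0,1)$ or the bottom of $Q=(6,2)$. We attach gadgets to these two sides.

**Splitting many rows at once.** The tiles $\{0,1\}^2$ form the *row room*. Select matrix rows $y\in[h]$ at mutual distance at least five, and choose a set $S_y\subseteq[w]$ for each. With $Y=h+y$, the *lane* of row $y$ is
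$$\big([-2w-3,-1]\times\{Y\}\big)\ \cup\ \big([-2w-3,-4]\times\{Y+1\}\big)\ \cup\ \{(-2w-3+i,\,Y+2):i\in S_y\}.$$
The nodes in the last set are its *nooks*.

**Lemma 2.** *The sequence $\mathsf{LURDRD}$ takes a matrix from $P$ to tile $(1,0)$. It applies the $S_y$-split to every selected row $y$ and puts the selected rows above the others, preserving the order within both groups of rows.*

*Proof.* The move $\mathsf L$ sends each selected row to the far end of its lane. Then $\mathsf U$ lifts its entries in $S_y$ into the nooks and its other entries to row $Y+1$. The nooks are full, so $\mathsf R$ moves only the other entries. These end in columns at least $-w-3$, to the right of all nooks. The moves $\mathsf{DR}$ now deliver the split row to tile $(1,1)$.

The unselected rows stay in $P$ under $\mathsf{LU}$, reach the bottom of tile $(1,0)$ under $\mathsf{RD}$, and stay there under $\mathsf R$. The final $\mathsf D$ drops the selected rows onto them. ∎

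The *column room* $\{5,6\}\times\{2,3\}$, together with its exits, is a copy of the row room mirrored in the diagonal. We equip it with mirrored lanes below $Q$, exchanging the roles of $w$ and $h$. Lemma 2 then applies to columns.

After a room has been used, the forward trip resumes with $\mathsf U$ from $(1,0)$ or with $\mathsf R$ from $(5,3)$. Thus every room can be used or skipped in $O(1)$ moves. Theorem 8 shows that every corridor with lanes is constructible, and hence simple.

**Theorem 3.** *Every permutation of a $(w\times h)$-matrix can be realized by $O(\log k)$ moves in a simple, constructible environment whose bounding box has size $O(k\log k)$.*

*Proof.* We first schedule $T=\lceil\log_{10/9}k\rceil$ row rooms so that every row is selected often enough. Give weight $2^{-j}$ to a row that has been selected $j$ times. In each room, select the heaviest residue class modulo five of the current row positions. This multiplies the total weight by at most $9/10$. After $T$ rooms, the total is at most $h/k=1/w$, so every row has been selected at least $\lceil\log w\rceil$ times.

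The schedule does not depend on the sets $S_y$. By choosing these sets, we can therefore realize $\alpha\rho$ for any row-wise $\rho$, where $\alpha$ is a fixed rearrangement of whole rows. Likewise, $T$ column rooms realize $\beta\gamma$ for any column-wise $\gamma$, where $\beta$ is a fixed rearrangement of whole columns. With $3T$ modules we obtain
$$\alpha\rho_2\,\beta\gamma\,\alpha\rho_1=(\alpha\beta\alpha)\cdot\big((\beta\alpha)^{-1}\rho_2\,\beta\alpha\big)\cdot\big(\alpha^{-1}\gamma\alpha\big)\cdot\rho_1 .$$
Conjugation by $\alpha$ or $\beta$ preserves both the row-wise and the column-wise group. To realize $\pi$, apply Lemma 1 to $(\alpha\beta\alpha)^{-1}\pi$.

The forward and return trips take $O(T)$ moves. The bounding box has dimensions $O(wT)\times O(h)$. ∎

This amount of space is necessary unless the sequence is very long.

**Observation 4.** *For every balanced $c$-colored matrix there is a compatible target with the following property. If $t$ moves reach it in a simple environment with $N$ obstacles, then $N+t=\Omega(k\log c)$.*

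*Proof.* The boundary of the environment is a closed lattice path of length at most $4N$. Up to translation, there are thus $2^{O(N+t)}$ choices for the environment, the position of the matrix, and the sequence. There are at least $(c!)^{\lfloor k/c\rfloor}\ge c^{k/4}$ targets. ∎

Since $N\le8|V|$, the same bound holds with the size of the bounding box in place of $N$. For few colors, we get close to it while using only $O(\log c)$ moves.

**Theorem 5.** *Let $0<\varepsilon\le1$, and let $M,M'$ be compatible $c$-colored matrices. Then $O(\varepsilon^{-1}\log c)$ moves transform $M$ into $M'$ in some simple environment whose bounding box has size $O_\varepsilon(k^{1+\varepsilon})$.*

*Proof sketch.* A staircase distributes $n=k^{\Theta(\varepsilon)}$ parts of a matrix to separate dead ends and later collects them. To arrange a binary row, we give each part the correct number of both symbols and then recurse in all parts at once. The factor $n$ in the dimensions is paid only once, because the contributions of the levels add up. We repeat this for each bit of the colors and apply Lemma 1. See Appendix A.1. ∎

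One might hope for $O(\log c)$ moves in space $O(k\log c)$. This is impossible, even with holes.

**Proposition 6.** *There are compatible 2-colored $(k\times1)$-matrices such that any environment transforming one into the other in $t\ge1$ moves has a bounding box of size at least $k^{1+1/(t+1)}/4$.*

*Proof.* Let $m=\lfloor\sqrt k\rfloor$. The red particles start at positions $0,\dots,m-1$ and must end at $0,m,\dots,(m-1)m$. Call $m$ consecutive columns a *strip*. One strip covers the red particles initially, and $m$ strips are needed at the end.

Let the bounding box have $b$ rows. Vertical moves preserve any cover by strips. For a horizontal move, consider the particles in one strip and one row. At most one segment in this row leaves the strip in the direction of the move. Its particles within the strip are consecutive, so they fit into one strip afterward. The others stay in the old strip.

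Hence each horizontal move multiplies the size of a cover by at most $b+1$, and $(b+1)^{(t+1)/2}\ge m\ge\sqrt k/2$. This gives $b\ge k^{1/(t+1)}/4$. The box has at least $k$ columns. ∎

### 3.2 Arbitrary permutations in linear space

A corridor of constant length suffices when the permutation is encoded in the move sequence.

**Theorem 7.** *For all $w$ and $h$, there is a simple, constructible environment with a bounding box of size $O(k)$ and $O(w+h)$ obstacles in which, for every $c$, any $c$-colored matrix can be transformed into any compatible matrix by $O(k\log c)$ moves.*

*Proof.* Suppose $w\ge2$ and let $m=\lfloor w/2\rfloor$. Call $[0,m)$ and $[m,w)$ the *halves* of a row. We use four modules, whose row rooms have one lane each.

| Selected row | Set $S$ | Operation |
|---|---|---|
| bottom | $\emptyset$ | shift the order of the rows cyclically |
| top | $\{m-1\}$ | rotate the first half one step to the right |
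| top | $[m]\cup\{w-1\}$ | rotate the second half one step to the right |
| top | $[m-1]\cup\{m\}$ | swap positions $m-1$ and $m$ |

The column rooms provide the corresponding operations on columns. If $w=1$ or $h=1$, the respective lanes are omitted. The size bounds are immediate, and each operation takes one round trip of $O(1)$ moves.

By Lemma 1 and the cyclic shift, it suffices to transform the top row into any compatible row with $O(w\log c)$ operations. A *monotone swap* exchanges positions $x_i$ and $y_i$ for all $i$, where $x_1<\dots<x_r$, $y_1<\dots<y_r$, and all $2r$ positions are distinct. We claim that it takes $O(w)$ operations.

First suppose that all $x_i$ lie in the first half and all $y_i$ in the second. Position $x_i$ reaches $m-1$ after $m-1-x_i$ rotations, and $y_i$ reaches $m$ after $w-y_i$ rotations. Processing the pairs in decreasing order, we perform all swaps during one full turn of each half.

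Next suppose that all positions lie in one half. The other half has at least $r$ positions $z_1<\dots<z_r$. The identity $(x_i\,y_i)=(x_i\,z_i)(y_i\,z_i)(x_i\,z_i)$ reduces this case to three instances of the previous one. In general, divide the pairs into four classes according to the halves containing $x_i$ and $y_i$. This proves the claim.

Finally, $\lceil\log c\rceil$ monotone swaps sort a row. Suppose it is sorted by the first $j$ bits of the colors, and consider a maximal interval on which these bits agree. If $z$ of its entries have next bit 0, pair the 1s among its first $z$ positions, in order, with the 0s among its other positions. The pairs from all intervals form one monotone swap, after which the row is sorted by $j+1$ bits.

Monotone swaps are involutions. We can therefore sort the current row and then apply the swaps that sort the target row in reverse order. ∎

For balanced matrices, $\Omega(k\log c)$ moves are necessary in every environment, because there are at least $c^{k/4}$ targets; see also [5, 8]. The two size bounds are needed just to enclose the matrix.

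### 3.3 Assembling the corridors

**Theorem 8.** *Every corridor with lanes is constructible, using only drops from above and from the right.*

*Proof sketch.* Without lanes, each column of a corridor is an interval, so its obstacles can be built in one sweep from left to right. We interrupt the sweep at each room to build its lanes one after another. See Appendix A.2. ∎

## 4 Length of fixed permutations in domains with few holes

Counting move sequences gives no lower bound for fixed permutations, since the environment may depend on the permutation and be arbitrarily large. We show that in a simple environment, each move can nevertheless use only $O(k)$ bits of information about the geometry.

### 4.1 A logarithmic lower bound

**Theorem 9.** *There is an absolute constant $a>0$ such that at most*
$$H!\cdot2^{a(k+H)(t+1)}$$
*permutations of $[w]\times[h]$ can be realized by at most $t$ moves in environments with at most $H$ holes.*

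*Proof.* Fix an environment and a move sequence. We encode the realized permutation.

**Numbering the boundary curves.** Remove from the plane an open axis-parallel square of side $3/2$ around each node outside $V$. What remains is a connected polygonal domain containing all nodes and edges of the environment. It is bounded by one outer curve and at most $H$ inner curves. These curves are disjoint, and their corners have coordinates in $\mathbb Z\pm\frac14$. Orient each curve clockwise and choose one of its corners as a *base point*.

From a topmost side of each inner curve, draw a *cut* upward along a line $x\in\mathbb Z+\frac12$ until it meets another curve. That curve is the outer one or an inner one that reaches higher. The cuts therefore connect the curves in a tree rooted at the outer curve. Order the children of a curve by where their cuts meet it, starting from its base point, and number the curves in preorder.

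Horizontal cuts, drawn to the right, give a second numbering. Let $\theta$ be the permutation that translates between the two numberings. After padding with fixed points, there are at most $H!$ possibilities for $\theta$.

**Ordering the particles.** For a direction $d$, the *foot* of a particle is the first boundary point on the ray from it in direction $d$. The *$d$-order* sorts the particles by three keys:

1. the curve containing the foot, in the first numbering;
2. the position of the foot along this curve, starting from the base point;
3. the distance to the foot.

The move $d$ preserves feet and the order within segments. Hence it preserves the $d$-order.

**Recording a change of direction.** For a configuration $C$ and perpendicular directions $e,d$, draw a graph $G(C,e,d)$ consisting of:

- the boundary curves and the cuts parallel to $d$;
- a *long edge* from each particle in direction $d$ to the next particle or boundary point;
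- a *short edge* from each particle in direction $e$ to the next particle or boundary point, provided that the neighboring node in direction $e$ is occupied or outside $V$.

Long edges run along grid lines parallel to $d$. Cuts avoid these lines, and short edges meet them only at particles. Thus the only crossings are between cuts and short edges, with at most one on each short edge.

Make all crossings, endpoints, and base points vertices. Mark all vertices and edges with their types and directions, and mark the outer base point. The result is a connected plane multigraph with $O(k+H)$ edges and marks from a fixed finite set. There are at most $12^m$ rooted planar maps with $m$ edges [11]. So there are only $2^{O(k+H)}$ such marked graphs up to isomorphism, over all environments.

The marked graph determines the numbering defined by its cuts. Together with $\theta$, it determines the first numbering, and we can read off the following information.

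- Following long edges gives the $d$-order.
- If $C$ results from the move $e$, every particle touches whatever stopped it and so has a short edge. Following short edges then gives the $e$-order.
- If $C$ is a matrix, the connections between particles form the $w\times h$ grid with its directions. This gives each particle's position in the matrix.

**Recovering the permutation.** The empty sequence realizes the identity. Otherwise, let $d_1,\dots,d_s$ with $s\le t$ be the alternating sequence, and let $C_0,\dots,C_s$ be its configurations. Choose $d_0$ perpendicular to $d_1$ and $d_{s+1}$ perpendicular to $d_s$. Put $G_i=G(C_i,d_i,d_{i+1})$.

Given $\theta$, the graph $G_0$ translates initial positions into ranks in the $d_1$-order. For $0<i<s$, the graph $G_i$ translates $d_i$-ranks into $d_{i+1}$-ranks. Finally, $G_s$ translates $d_s$-ranks into final positions. Each move preserves its own ranks, so $\theta,G_0,\dots,G_s$ determine the permutation. Counting these tuples proves the theorem. ∎

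**Corollary 10.** *Let $0<\varepsilon\le1$, and let $M$ be a balanced $c$-colored matrix. All but a $2^{-k}$ fraction of the compatible targets require more than*
$$\frac{\varepsilon\log c-4}{2a}-1$$
*moves in every environment with at most $(1-\varepsilon)H^*$ holes. In particular, fixed permutations in simple environments take $\Theta(\log c)$ moves in the worst case.*

*Proof.* Each multiplicity is at most $2k/c$, so the number of targets is at least $k!/(2k/c)^k\ge(c/6)^k$.

Let $H=\lfloor(1-\varepsilon)H^*\rfloor$. Then $H\le k$ and $H!\le k^H\le c^{(1-\varepsilon)k}$. If $t$ is at most the displayed value, Theorem 9 allows at most
$$c^{(1-\varepsilon)k}\,2^{2ak(t+1)}\le(c/16)^k$$
permutations, each producing one target. This proves the first claim. For the second, take $\varepsilon=1$ and use the upper bound of [8] or Theorem 5. ∎

### 4.2 Constant length above the threshold

The constructions in [5, 12] use $O(k)$ obstacles regardless of the number of colors. To match Corollary 10, each hole has to serve about $\log k/\log c$ particles.

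**Theorem 11.** *Let $M,M'$ be compatible $c$-colored matrices, and let*
$$b=\max\left\{1,\left\lfloor\frac{\log k-10\log\log k}{\log c}\right\rfloor\right\}.$$
*Then at most 20 moves transform $M$ into $M'$ in some environment with at most $(1+o(1))k/b$ holes, as $k\to\infty$. This number is at most $(2+o(1))H^*$. It is $(1+o(1))H^*$ if $\log c/\log k$ tends to $0$ or $1$.*

*Proof sketch.* One hole can route an entire interval of particles, and transposing an array needs only $O(1)$ holes. We scramble and transpose both matrices so that they contain almost the same multiset of blocks of length $b$. Routing these blocks takes about $k/b$ holes. See Appendix A.3. ∎

## 5 Conclusions

The optimal number of moves in simple environments is now known up to constant factors for both fixed and arbitrary permutations. The same holds for the space needed by arbitrary permutations and by fixed labeled permutations.

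Two gaps remain. For $c=k^\gamma$ with $0<\gamma<1$, we locate the threshold for the number of holes only within a factor of two. For fixed permutations in space $O(k^{1+\varepsilon})$, we use $O(\varepsilon^{-1}\log c)$ moves, while our lower bounds give $\Omega(\varepsilon^{-1}+\log c)$.

We have also not shown that the environments of Theorem 5 are constructible, and our sequences are not designed for the pipelining available in [8]. Can these features be added without increasing the space?

**AI Statement.** This paper was written by an AI system. The proofs have not been machine-checked.

## A Appendix

### A.1 Omitted details from Section 3.1

A *pocket* for an $(a\times b)$-matrix is a connected, hole-free region with a move sequence. The region consists of a *shaft* $[0,a)\times(-\infty,0)$ and a finite *body* in the rows $y\ge0$. The first move, $\mathsf U$, brings the matrix into the body. All particles stay there until the last move, $\mathsf D$, which sends $b$ particles down each column of the shaft. Pockets entered in other directions are defined symmetrically.

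A pocket has *stretch* $\sigma\ge1$ if its body extends at most $\sigma$ tiles of size $a\times b$ from the end of the shaft, both horizontally and vertically. We use four constructions. Whenever they contain smaller pockets, these are attached to a hole-free region by truncated shafts and have no other contact with it or with each other. This creates no holes.

**Splitting.** Take a row room for $h=1$ with one lane, and close its upper exit. By Lemma 2, this is a pocket for any split of a row. Its sequence is $\mathsf{U\,LURDRD\,LD}$, and its stretch is $O(1)$.

**Chaining.** Give the tiles $\{0,1\}^2$ four exits: below $(0,0)$, left of $(0,1)$, above $(1,1)$, and right of $(1,0)$. A matrix arriving through any exit stops in this room. It can then circulate clockwise and leave through any exit.

Use one exit as the shaft. Attach up to three pockets of stretch $\sigma$ to the others by straight channels of $2\lceil\sigma\rceil+4$ tiles, which keeps their bodies apart. Doing this at most twice with a single pocket changes its entry direction arbitrarily. Hence any three pockets can be run in succession by one pocket with a prescribed entry direction, $O(1)$ extra moves, and stretch $O(\sigma)$.

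**Forking.** Cut an $(a\times b)$-matrix into $r$ bands of widths $a_1,\dots,a_r$. Suppose each band has a pocket of stretch $\sigma$, entered by $\mathsf D$, and all these pockets have the same sequence.

Stack the rectangles $[l_i,e_i)\times[(i-1)b,ib)$, where $l_i=a_1+\dots+a_{i-1}$. Put the main shaft below $[0,a)$, and hang pocket $i$ below $[e_i-a_i,e_i)$. Choose $e_1>\dots>e_r$ so that the pockets lie side by side, without touching, to the right of the main shaft. This is possible with $e_1=O(\sigma a)$.

The moves $\mathsf{UR}$ lift band $i$ into rectangle $i$ and place it above its pocket. The common sequence processes all bands and returns them to these positions. Then $\mathsf{LD}$ sends them down the main shaft in their original order. The stretch is $O(\sigma+r)$. Horizontal bands are handled symmetrically.

**Dealing.** Consider a row of $p$ zeros followed by $q$ ones, with $a=p+q$. Let $p=\sum_{i=1}^r p_i$ and $q=\sum_{i=1}^r q_i$, where $p_i\ge1$ and $q_i\ge0$. We rearrange the row into $r$ consecutive groups such that the $i$th group from the right has $p_i$ zeros and $q_i$ ones.

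For $i=1,\dots,r$, list $\lceil q_i/p_i\rceil$ nonempty pieces of ones, each of length at most $p_i$ and together of length $q_i$. Follow them by one piece of $p_i$ zeros. Number all pieces $1,\dots,m$. Let $l_j$ and $g_j$ count the zeros and ones, respectively, in the pieces before $j$. Up to translation, the pocket consists of:

- the channel $[-a,0)\times(-\infty,0]$;
- the interval $[-a,a)$ in row $0$ and the interval $[-a,2a)$ in row $-1$;
- for $1\le j\le m$, the interval $[l_j,a-g_j)$ in row $j$ and the interval $[l_j,e_j)$ in row $-1-j$, with $e_j>a$ specified below.

After $\mathsf{URU}$, piece $j$ lies in row $j$. Then $\mathsf L$ aligns all pieces of a group at the left end of its piece of zeros, within the columns of that piece. Under $\mathsf D$, each group becomes a pile occupying exactly the rows $-1-j$ indexed by its pieces.

Let $e_1=2a$, and let $e_j-e_{j+1}$ be the number of particles now in row $-1-j$. The moves $\mathsf{RU}$ concatenate these rows, from right to left, in row $-1$. Finally, $\mathsf{LD}$ returns the result. Every column of the pocket is an interval, so it has no holes. Its stretch is $O(m)$.

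In all four constructions, the move sequence depends only on the sequences of the constituent pockets and the prescribed entry direction.

*Proof of Theorem 5.* Let $d=\lceil4/\varepsilon\rceil$ and $n=\lceil k^{1/d}\rceil$.

We first transform a binary row of length at most $k$ into a compatible target. Name the symbols so that there are $p$ zeros and $q\le p$ ones. Cut the target into $r=\min\{n,p\}$ intervals, each containing $\lfloor p/r\rfloor$ or $\lceil p/r\rceil$ zeros. Split the zeros to the front, and deal to each interval the correct number of both symbols. The number of pieces is at most
$$2r+\frac{q}{\lfloor p/r\rfloor}\le4n .$$
Then fork and recurse on the intervals.

For each symbol, consider the least $i\ge0$ such that it occurs at most $n^i$ times. The sum of these two exponents is initially at most $2d$, and it decreases at every level until it is zero. After exactly $2d$ levels, every interval therefore has length at most two, and one split finishes it.

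All pockets on the same level have the same sequence, as forking requires. Each level adds $O(1)$ moves and changes the stretch from $\sigma$ to $O(\sigma+n)$. Thus we can map any set of positions in a row onto any other set of equal size, with $O(d)$ moves and stretch $2^{O(d)}n$.

Now let $u,v$ be compatible $c$-colored rows. Let $S$ and $T$ be their respective sets of positions whose color has leading bit 0, and let $I=[|S|]$. Construct pockets for permutations $\varphi,\psi$ with $\varphi(S)=I$ and $\psi(I)=T$. The rows $\varphi(u)$ and $\psi^{-1}(v)$ are compatible on $I$ and on its complement. Between $\varphi$ and $\psi$, fork into these parts, omitting an empty one, and recurse on the remaining bits. This takes $O(d\log c)$ moves with stretch $2^{O(d)}c^{O(1)}n$. The sequence depends only on $d$ and $\lceil\log c\rceil$.

Finally, $d$ nested forks separate a matrix into its individual rows, or into its individual columns. Lemma 1 and chaining give a pocket that transforms $M$ into $M'$ within the same asymptotic bounds. Close its shaft with a floor on which the matrix initially rests. The bounding box has size at most $2^{O(d)}c^gk^{1+2/d}$ for an absolute constant $g$.

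If $c^g\le k^{\varepsilon/2}$, this is $O_\varepsilon(k^{1+\varepsilon})$. Otherwise, $\log k=O(\varepsilon^{-1}\log c)$, and Theorem 3 gives the result. ∎

### A.2 Omitted details from Section 3.3

*Proof of Theorem 8.* A node $(x,y)$ adjacent to the current shape can be added from the right if the shape avoids its *shadow* $\{(x',y'):x'>x,\ |y'-y|\le1\}$. The symmetric condition permits a drop from above.

**Sweeping a corridor.** Without lanes, column $x$ of the corridor is an interval $[l_x,u_x]$, and consecutive intervals overlap. The obstacles in this column form one run above the interval and one below it. The upper runs of columns $x$ and $x+1$ both contain row $\max\{u_x,u_{x+1}\}+1$, and the lower runs touch in the same way. Each of the two columns flanking the corridor has a single run, adjacent to both runs of its neighbor.

Place the seed at the bottom of the leftmost run. Build the columns from left to right, growing each later run from a node adjacent to the previous column. All drops come from the right, and their shadows are empty.

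**Building the lanes of a room.** In the coordinates of a row room, the lanes change only the obstacles along the *face* $\{-1\}\times[h-1,2h]$. They replace it by a *comb*, consisting of the remaining face nodes and the walls of the lanes. We claim that the comb can be built if $(-1,h-1)$ is present and the quadrant
$$Z=\{(x,y):x\ge-2w-5,\ y\ge h\}$$
is empty.

Grow the face upward by drops from above. On reaching the node $(-1,Y-1)$ below a lane, proceed as follows.

1. Build the floor in row $Y-1$ from right to left, as far as column $-2w-4$, by drops from above.
2. Build the end wall in that column from bottom to top, by drops from above.
3. Build the roof by a sweep with drops from the right, ending at $(-1,Y+1)$. The sweep applies because every column of the lane is an interval.

All shadows lie in $Z$. Earlier lanes end below row $Y-1$, and the shadows in step 3 lie above the floor, so no drop is obstructed. In columns $-2$ and $-1$, the roof has no node above row $Y+1$. We can therefore continue up the face, which proves the claim.

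**Combining the two procedures.** For a row room, the sweep grows the run containing the face upward. Interrupt it at $(-1,h-1)$. The preceding vertical part of the corridor has its right wall in column $-10w<-2w-5$, so $Z$ is empty. Build the comb. It lies in columns at most $-1$ and does not obstruct the remaining sweep.

For a column room, put the origin at the lower left corner of tile $(5,2)$. The face is $[w-1,2w]\times\{-1\}$. Interrupt the sweep after column $w-1$. The mirrored quadrant lies in columns at least $w$ and is empty, so we can build the mirrored comb.

This comb lies in rows at most $-1$ and columns at most $2w+2$. It meets row $-1$ only in columns at most $2w$. The remaining obstacles in columns $w,\dots,2w+1$ lie in rows at least $0$, and those in row $0$ lie in columns at least $2w$. Their shadows therefore avoid the comb. The sweep resumes, with the lower wall continuing from $(2w,-1)$. ∎

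### A.3 Omitted details from Section 4.2

*Proof of Theorem 11.* We start with the empty plane and alternate $\mathsf D$ and $\mathsf R$, placing barriers that stop each move.

**Placing the barriers.** Let $Q_j$ be the bounding box of the particles after move $j$. We let the particles travel so far that $Q_j$ has distance at least three from $Q_{j-1}$. The barriers for move $j$ lie within $\ell_\infty$-distance one of $Q_j$. The boxes advance downward and to the right, so move $j$ can meet only the barriers for moves $j-1$ and $j$.

We use three kinds of barriers, none of which obstructs the following move:

- for $\mathsf D$, a connected staircase floor that never rises from left to right;
- for $\mathsf R$, a connected staircase wall that never moves left from top to bottom;
- for $\mathsf R$, single nodes in columns that contain no particle after the move.

A *line* is a configuration with at most one particle per column, read from left to right. Each of the following operations takes the two moves $\mathsf{DR}$.

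- *Flatten* reads an array column by column into a line. The floor makes every column land entirely below its predecessor. A wall then stops the particles, from top to bottom, in consecutive columns.
- *Fold* writes a line into rows of a chosen length, the last of which may be shorter. Consecutive groups land on consecutive steps of the floor, and a straight wall aligns them.
- *Exchange* cuts a line into $m$ intervals and reorders them arbitrarily. Each interval lands on its own step. Then $m$ single nodes stop the intervals in the desired order, with an empty column after each interval for its barrier.

Our last operation is a fold with row length $w$. Two more straight barriers let $\mathsf{UL}$ return the matrix to its initial position, passing to the right of and above all earlier barriers.

Take a large rectangle, delete the barriers, and keep the component containing the particles. Every hole contains a barrier. So for a constant number of operations, the number of holes is at most $O(1)$ plus the total number of exchanged intervals.

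If $b=1$, we flatten, exchange $k$ single particles, and fold. From now on, assume $b\ge2$. Then $b\le\log k$ and $c^b\le k/\log^{10}k$.

**Equalizing the blocks.** Let $u$ be $M$ read by columns, and let $v$ be $M'$ read by rows. Put $\lambda=\lceil\log^2k\rceil$. Set aside $r=k\bmod b\lambda$ *spare* entries of each word, with the same multiset of colors. The remaining words have length $bn$ with $\lambda\mid n$, and they have the same color distribution.

Scramble these two words independently as follows. Cut a word into $q=bn/\lambda$ pieces of length $\lambda$. Rotate each piece cyclically by an independent uniform amount, and permute the pieces uniformly at random. A scrambling and its inverse are exchanges of at most $2q$ intervals.

Write each scrambled word in $b$ rows of length $n$. Call the columns *blocks*, denoted by $u_j$ and $v_j$ for $j\in[n]$. For $\tau\in[c]^b$, let $X_\tau$ and $Y_\tau$ count the blocks equal to $\tau$ in the two arrays. Then
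$$\mathbb E\sum_\tau(X_\tau-Y_\tau)^2=\sum_{i,j\in[n]}\big(\Pr[u_i=u_j]+\Pr[v_i=v_j]-2\Pr[u_i=v_j]\big).$$

Consider up to $2b$ fixed positions in distinct pieces of a scrambled word. Their origins are distributed like independent uniform positions, conditioned on lying in distinct pieces. This condition fails with probability at most $\delta=2b^2/q$.

Let $\kappa$ be the probability that two words of $b$ independent samples from the color distribution agree. If $\lfloor i/\lambda\rfloor\ne\lfloor j/\lambda\rfloor$, all three probabilities in the summand are within $\delta$ of $\kappa$. Each of the other $n\lambda$ summands is at most two. The expectation is therefore at most
$$4\delta n^2+2n\lambda\le10k\lambda .$$

Fix scramblings for which the sum of squares is at most this value. By Cauchy–Schwarz,
$$\sum_\tau|X_\tau-Y_\tau|\le\sqrt{10k\lambda\,c^b}=O(k/\log^4k).$$
Match equal blocks as far as possible. The unmatched blocks contain $O(k/\log^3k)$ particles, with the same multiset of colors on both sides. We match these particles individually. Hence the two arrays, read by columns, differ by an exchange of at most $n+O(k/\log^3k)$ intervals.

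**Composing the operations.** We perform nine operations in four stages.

1. Flatten $M$, and exchange to obtain the scrambled source.
2. Fold with row length $n$ and flatten, which lists the source blocks.
3. Exchange to list the target blocks. Fold with row length $b$ and flatten, which gives the scrambled target.
4. Exchange to obtain $v$, and fold with row length $w$.

Each exchange treats the spare particles individually, at the cost of $O(r)$ further intervals. The first two exchanges put them at the end. There they form additional rows in the next fold, and they do not affect the relative order of the other particles. The last exchange puts them in their target positions.

The full sequence is $(\mathsf{DR})^9\mathsf{UL}$, which has 20 moves. The number of holes is at most
$$n+O(q+r+k/\log^3k)\le k/b+O(k/\log^2k)=(1+o(1))k/b .$$

Finally, put $z=\log k/\log c\ge1$. Then $H^*=k/z$ and $b=\max\{1,\lfloor(1-o(1))z\rfloor\}$. Thus $z/b\le2+o(1)$, and $z/b\to1$ if $z\to\infty$ or $z\to1$. ∎
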